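\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Increasing Subsequences and the Maximum Principle]
{On the Longest Increasing Subsequence of Random Permutations:
a Proof by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baik, Deift and Johansson proved that the length of the longest increasing
subsequence of a random permutation, centered and scaled, converges to the
Tracy--Widom distribution together with all its moments. This paper gives a
short, elementary proof of both statements. The Poissonized distribution
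function is known to be governed by a solution of the discrete Painlev\'e II
equation. We bound this solution by comparing it with an exponential and with
a sine. These two bounds give compactness, identify the limit and control both
tails. No Riemann--Hilbert problem, Fredholm determinant or steepest descent
is needed.
\end{abstract}

\maketitle

\section{{\bf Introduction}}
\label{s-intro}

For a permutation $\sigma$ of $\{1,\dots,N\}$, write $l_N(\sigma)$ for the
largest $k$ for which there are indices $i_1<\dots<i_k$ with
$\sigma(i_1)<\dots<\sigma(i_k)$. Thus the permutation $2\ 5\ 3\ 1\ 6\ 4$ has
$l_6=3$. We choose $\sigma$ uniformly at random and put
\begin{equation*}
   q_{n,N}=\Prob(l_N\le n),
\end{equation*}
with the convention $l_0=0$. The question of how $l_N$ grows goes back to
Ulam \cite{Ul}. Hammersley \cite{Ha} showed that $l_N/\sqrt N$ converges in
probability to a constant. By the work of Logan and Shepp \cite{LS} and of
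Vershik and Kerov \cite{VK}, the constant is $2$. The fluctuations were found
by Baik, Deift and Johansson \cite{BDJ}, and our purpose is to give an
elementary proof of their two theorems.

\bigskip
The limit law is built from the solution $u$ of the Painlev\'e II equation
\begin{equation}\label{e-PII}
   u''=xu+2u^3
\end{equation}
that is determined by the condition
\begin{equation}\label{e-Ai}
   u(x)\sim\Ai(x)\quad\text{as } x\to+\infty .
\end{equation}
Hastings and McLeod \cite{HM} proved that this solution exists on all of
$\R$, and that it is the only real solution of \eqref{e-PII} on $\R$ for which
\begin{equation}\label{e-HM}
   u(x)\to0\quad\text{as } x\to+\infty,\qquad
   u(x)\sim\sqrt{-x/2}\quad\text{as } x\to-\infty .
\end{equation}
The Tracy--Widom distribution function \cite{TW1} is
\begin{equation}\label{e-F}
   F(t)=\exp\biggl(-\int_t^\infty(x-t)u(x)^2\,dx\biggr).
\end{equation}
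(The solution used in \cite{BDJ} is $-u$, which gives the same $F$.) Set
\begin{equation*}
   \chi_N=\frac{l_N-2\sqrt N}{N^{1/6}},\qquad F_N(t)=\Prob(\chi_N\le t).
\end{equation*}

\begin{thm}[\cite{BDJ}]\label{thm1}
For every $t\in\R$, $\ \lim_{N\to\infty}F_N(t)=F(t)$.
\end{thm}

The same argument gives an absolute constant $C$ such that, for all $N\ge1$,
\begin{align}
   F_N(t)&\le Ce^{-|t|^3/12+2t^2} &&\text{if } t\le0,\label{e-left}\\
   1-F_N(t)&\le Ce^{-2t} &&\text{if } t\ge0.\label{e-right}
\end{align}
These bounds imply the tail estimates for $F_N$ stated in \cite{BDJ}, and
they lead to the second theorem.

\begin{thm}[\cite{BDJ}]\label{thm2}
Let $\chi$ have distribution function $F$. For every integer $m\ge1$,
\begin{equation*}
   \lim_{N\to\infty}\E(\chi_N^m)=\E(\chi^m).
\end{equation*}
In particular, $N^{-1/6}(\E(l_N)-2\sqrt N)\to\E(\chi)$ and
$N^{-1/3}\Var(l_N)\to\Var(\chi)$.
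\end{thm}

The proof in \cite{BDJ} is a steepest descent analysis of a Riemann--Hilbert
problem in several regimes. Okounkov \cite{Ok} later reached
Theorem~\ref{thm1} by counting maps on surfaces, and Borodin and Forrester
\cite{BF} through the hard edge of the Laguerre ensemble. The simplest
earlier proofs that we know use the discrete Bessel kernel
\cite{BOO,Jo2,BO}; see the books \cite{Ro,BDS}. They write the Poissonized
distribution function as a Fredholm determinant, and use uniform asymptotics
of Bessel functions to show that it converges to the Airy determinant. The
theorem of \cite{TW1} is then needed to arrive at \eqref{e-F}, and the
moments require a separate estimate of the lower tail \cite{BDR,Wi}. That
method also gives the joint law of several rows of the Young diagram, which
we do not treat. For $l_N$ itself, we show that all of these steps can be
dropped.

\bigskip
Like \cite{Jo1} and \cite{BDJ}, we start from the Poissonization
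\begin{equation}\label{e-phi}
   \phi_n(\lambda)=\sum_{N=0}^\infty\frac{e^{-\lambda}\lambda^N}{N!}\,q_{n,N},
   \qquad \lambda=r^2.
\end{equation}
Gessel \cite{Ge} expressed it as a Toeplitz determinant. It follows that
$\phi_{n+1}\phi_{n-1}/\phi_n^2=1-a_n^2$, where the numbers $a_n$ are positive
and solve the discrete Painlev\'e II equation of Periwal and Shevitz
\cite{PS},
\begin{equation}\label{e-dPII}
   \frac{a_{n+1}+a_{n-1}}{2a_n}=\frac{n}{2r(1-a_n^2)},\qquad n\ge1 .
\end{equation}

It has long been known that \eqref{e-PII} is the formal continuum limit of
\eqref{e-dPII}. Tracy and Widom \cite[Section VI]{TW2} based a heuristic
derivation of Theorem~\ref{thm1} on this, and noted that it does not supply
the boundary condition. Forrester \cite[Section 4]{Fo} takes the same limit
and selects the solution by its behavior at $-\infty$, as we do; see also
\cite[Section 9]{Bo}. The closest rigorous work is that of Duits and Holcomb
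\cite{DH}. Without Riemann--Hilbert methods, they prove a continuum limit for
\eqref{e-dPII} on a finite interval, where the limit is a solution of
\eqref{e-PII} with a pole. They construct an accurate approximate solution
and apply the Newton--Kantorovich theorem. Van Assche \cite{VA} studies the
uniqueness of the sequence $a_n$ and its decay for fixed $r$.

What we add is a pair of a priori bounds. The left side of \eqref{e-dPII} is
unchanged when the sequence is multiplied by a constant, while the right side
determines the size of $a_n$. So if $y_n$ is any positive sequence, the
equation bounds $a_n$ from above where $a_n/y_n$ is largest, and from below
where $a_n/y_n$ is smallest. Dividing by a comparison function is a classical
form of the maximum principle \cite{PW}, but we have not seen it applied to
this problem. We take $y_n$ to be first an exponential and then an arch of a
sine. The resulting bounds force both conditions \eqref{e-HM} on any limit,
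and they also give \eqref{e-left} and \eqref{e-right}.

\bigskip
Section~\ref{s-alg} rederives the known exact formulae. The a priori bounds
are proved in Section~\ref{s-max}. They are applied to $a_n$ in
Section~\ref{s-lim} and to $\phi_n$ in Section~\ref{s-phi}.
Section~\ref{s-dep} relates $\phi_n$ to $q_{n,N}$, and Section~\ref{s-pf}
completes the proofs. Besides the result of \cite{HM} stated above, we quote
only textbook facts: Schensted's theorem, the Frobenius--Young formula and
the Szeg\H{o} recurrence. The Appendix is not needed for the proof. It
verifies \eqref{e-Ai} directly, and so shows that the characterization
\eqref{e-HM} can be avoided as well.

\bigskip
\textbf{Notational remarks}: Throughout, $r=\sqrt\lambda>0$ and
\begin{equation}\label{e-scale}
   \eps=r^{-1/3},\qquad x_n=\eps(n-2r)=\frac{n-2\sqrt\lambda}{\lambda^{1/6}},
   \qquad\text{so that}\quad \frac n{2r}=1+\frac{\eps^2x_n}2 .
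\end{equation}
The points $x_n$, $n\ge0$, form a grid of mesh $\eps$. The dependence of
$\phi_n$, $a_n$ and $x_n$ on $r$ is usually not displayed.

\section{{\bf Connection to the Discrete Painlev\'e II Equation}}
\label{s-alg}

The material in this section is known. The first computation is essentially
that of \cite{Ge} (compare the Appendix of \cite{BDJ}). The second is a
version of the integration by parts in \cite{PS}; see also \cite{TW2,Fo}.

Let $w(z)=e^{r(z+1/z)}=\sum_jc_jz^j$, and put $D_0=1$ and, for $n\ge1$,
\begin{equation*}
   D_n=\det(c_{j-k})_{0\le j,k<n},\qquad
   \widetilde D_n=\det(c_{j+1-k})_{0\le j,k<n}.
\end{equation*}
Write $p_\nu=r^\nu/\nu!$ for $\nu\ge0$ and $p_\nu=0$ for $\nu<0$. Then
$c_{j-k}=\sum_{\nu\ge0}p_{\nu-j}\,p_{\nu-k}$ for $j,k\ge0$. For $\nu\ge0$ we
have $p_{\nu-j}=r^{\nu-j}\nu(\nu-1)\cdots(\nu-j+1)/\nu!$. So for integers
$0\le\nu_1<\dots<\nu_n$, Vandermonde's formula gives
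\begin{equation*}
   S(\nu)\equiv\det(p_{\nu_i-j})_{1\le i\le n,\ 0\le j<n}
   =r^{\sum_i\nu_i-n(n-1)/2}\,\frac{\prod_{i<j}(\nu_j-\nu_i)}{\prod_i\nu_i!}>0 .
\end{equation*}
By the Cauchy--Binet formula (all sums converge absolutely),
\begin{equation}\label{e-CB}
   D_n=\sum_{\nu}S(\nu)^2,\qquad
   \widetilde D_n=\sum_{\nu:\ \nu_1\ge1}S(\nu)\,S(\nu_1-1,\dots,\nu_n-1)>0 .
\end{equation}
As $\nu$ varies, $\mu=(\nu_n-(n-1),\dots,\nu_2-1,\nu_1)$ runs through the
partitions with at most $n$ rows. Let $f^\mu$ be the number of standard
tableaux of shape $\mu$. The Frobenius--Young formula
$f^\mu=|\mu|!\prod_{i<j}(\nu_j-\nu_i)/\prod_i\nu_i!$ says that
$S(\nu)=r^{|\mu|}f^\mu/|\mu|!$. By Schensted's theorem and transposition,
$N!\,q_{n,N}$ is the sum of $(f^\mu)^2$ over the partitions of $N$ with at
most $n$ rows. (For both facts see \cite[Section 5.1.4]{Kn}.) The first sum
in \eqref{e-CB} is therefore Gessel's formula
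\begin{equation}\label{e-Gessel}
   D_n=e^{\lambda}\phi_n(\lambda),
\end{equation}
which also holds for $n=0$.

\bigskip
For functions on the unit circle with real Fourier coefficients, let
\begin{equation*}
   \ip fg=\int_{|z|=1}f(z)g(1/z)w(z)\frac{dz}{2\pi iz}.
\end{equation*}
This is a real inner product, and multiplication by $z$ preserves it. Let
$P_n(z)=z^n+b_nz^{n-1}+\cdots$ be the monic orthogonal polynomials, with
$b_0=0$. Put
\begin{equation*}
   H_n=\ip{P_n}{P_n}=D_{n+1}/D_n,\qquad a_n=(-1)^nP_n(0).
\end{equation*}
Then $a_0=1$. For $n\ge1$, Cramer's rule applied to the equations
$\ip{P_n}{z^k}=0$, $0\le k<n$, gives $a_n=\widetilde D_n/D_n>0$. The Szeg\H{o}
recurrence \cite[Section 1.5]{Si} states that
\begin{equation}\label{e-Sz}
   P_{n+1}(z)=zP_n(z)+P_{n+1}(0)\,z^nP_n(1/z),\qquad
   H_{n+1}=(1-a_{n+1}^2)H_n .
\end{equation}
Hence $a_n<1$ for $n\ge1$. Comparing coefficients of $z^n$, we also get
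$b_{n+1}=b_n-a_{n+1}a_n$.

The derivative of $f(z)g(1/z)w(z)$ has integral zero around the circle. For
polynomials $f,g$ this reads
\begin{equation*}
   \ip{zf'}g-\ip f{zg'}+r\ip{zf}g-r\ip{z^{-1}f}g=0 .
\end{equation*}
Take $f=zP_{n-1}$ and $g=P_n$, where $n\ge1$. By orthogonality,
\begin{gather*}
   \ip{zf'}g=nH_n,\qquad \ip f{zg'}=\ip{P_{n-1}}{P_n'}=nH_{n-1},\qquad
   \ip{z^{-1}f}g=0,\\
   \ip{zf}g=\ip{z^2P_{n-1}-P_{n+1}}{P_n}=(b_{n-1}-b_{n+1})H_n
   =a_n(a_{n+1}+a_{n-1})H_n .
\end{gather*}
Thus $ra_n(a_{n+1}+a_{n-1})H_n=n(H_{n-1}-H_n)=na_n^2H_{n-1}$. Dividing by
$2ra_n^2H_n$, we obtain \eqref{e-dPII}.

\bigskip
By \eqref{e-Gessel}, $H_n=\phi_{n+1}/\phi_n$, and so
$1-a_n^2=\phi_{n+1}\phi_{n-1}/\phi_n^2$. Since
$\phi_{n+1}\ge\phi_n\ge\phi_n^2$, and $q_{n-1,N}=1$ for $N<n$, this gives
\begin{equation*}
   a_n^2\le1-\phi_{n-1}\le\sum_{N\ge n}\frac{e^{-\lambda}\lambda^N}{N!}
   \le\frac{\lambda^n}{n!}.
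\end{equation*}
In particular $\phi_n\to1$ and $H_n\to1$ as $n\to\infty$. Telescoping twice,
we find
\begin{equation}\label{e-tel}
   \frac1{H_j}=\prod_{k>j}(1-a_k^2),\qquad \phi_n=\prod_{j\ge n}\frac1{H_j}.
\end{equation}

The following lemma records all that the proof needs from this section.

\begin{lem}\label{lem-alg}
For each $r>0$ there is a solution $(a_n)_{n\ge0}$ of \eqref{e-dPII} with
$a_0=1$, $0<a_n<1$ for $n\ge1$, and $a_n\le r^n/\sqrt{n!}$, such that
\begin{equation}\label{e-prod}
   \phi_n(r^2)=\prod_{k>n}(1-a_k^2)^{k-n},\qquad n\ge0 .
\end{equation}
\end{lem}

\section{{\bf The Maximum Principle}}
\label{s-max}

For $n\ge1$, let $\rho_n$ denote the common value of the two sides of
\eqref{e-dPII}:
\begin{equation}\label{e-rho}
   \rho_n=\frac{a_{n+1}+a_{n-1}}{2a_n}=\frac n{2r(1-a_n^2)} .
\end{equation}
In each of the next three proofs we estimate $\rho$ at an extremum using the
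first expression, and then draw a conclusion from the second.

\begin{lem}\label{lem-mono}
The sequence $a_n$ is nonincreasing.
\end{lem}

\begin{proof}
Suppose that $a_n<a_{n+1}$. Let $i$ minimize $a_k$ over $0\le k\le n$, and let
$j$ maximize $a_k$ over $k>n$; the maximum exists because $a_k\to0$. Then
$a_i<a_j<1=a_0$, so $1\le i<j$. The index $i$ is a local minimum and $j$ is a
local maximum, whence $\rho_i\ge1\ge\rho_j$. But $i<j$ and $a_i<a_j$ give
$\rho_i<\rho_j$, a contradiction.
\end{proof}

\begin{lem}\label{lem-up}
For all $n\ge0$ and $\theta>0$,
\begin{equation*}
   a_n^2\le\frac1{4er\theta}\,e^{2\theta(2r\cosh\theta-n)} .
\end{equation*}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-alg}, $a_ke^{\theta k}\to0$ as $k\to\infty$, so this sequence
attains its maximum at some $m\ge0$. Put $A=2r\cosh\theta$. If $m\ge1$, then
$a_{m\pm1}\le e^{\mp\theta}a_m$, so $\rho_m\le\cosh\theta$. By \eqref{e-rho}
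this means that
\begin{equation*}
   a_m^2\le(A-m)/A,
\end{equation*}
which is also true if $m=0$. The inequality $y\le e^{y-1}$, with
$y=2\theta(A-m)$, now gives
\begin{equation*}
   a_n^2\le a_m^2\,e^{2\theta(m-n)}
   \le\frac{e^{2\theta(A-m)}}{2e\theta A}\,e^{2\theta(m-n)}
   =\frac{e^{2\theta(A-n)}}{2e\theta A}.
\end{equation*}
Since $A\ge2r$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-low}
For all integers $n\ge0$ and $L\ge2$,
\begin{equation*}
   a_n^2\ge\cos\frac\pi L-\frac{n+L}{2r}.
\end{equation*}
\end{lem}

\begin{proof}
Put $y_k=\sin(\pi(k-n)/L)$, and let $m$ minimize $a_k/y_k$ over $n<k<n+L$. Then
$a_{m\pm1}/a_m\ge y_{m\pm1}/y_m$. This remains true when $m\pm1$ is an endpoint
$n$ or $n+L$, since $y$ vanishes there. Hence
$\rho_m\ge(y_{m+1}+y_{m-1})/(2y_m)=\cos(\pi/L)$, and
\begin{equation*}
   \frac{n+L}{2r}\ge\frac m{2r}=\rho_m(1-a_m^2)
   \ge(1-a_m^2)\cos\frac\pi L\ge\cos\frac\pi L-a_m^2 .
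\end{equation*}
Finally, $a_m\le a_n$ by Lemma~\ref{lem-mono}.
\end{proof}

We now express these bounds in the variables \eqref{e-scale}. Define $u_r$ on
$[x_0,\infty)$ by
\begin{equation*}
   u_r(x_n)=a_n/\eps
\end{equation*}
and linear interpolation. Note that $x_0=-2r^{2/3}\to-\infty$ as
$r\to\infty$. Assume that $r\ge1$, so that $\eps\le1$. Lemma~\ref{lem-up} with
$\theta=\beta\eps$ becomes
\begin{equation}\label{e-beta}
   u_r(x_n)^2\le\frac1{4e\beta}
   \exp\biggl(4\beta\,\frac{\cosh(\beta\eps)-1}{\eps^2}-2\beta x_n\biggr),
   \qquad\beta>0 .
\end{equation}
For $\beta=1$ the right side is at most $e^{-2x_n}$, because
$4(\cosh\eps-1)/\eps^2\le4(\cosh1-1)<2.2<\log(4e)$. Since $\cos y\ge1-y^2/2$,
Lemma~\ref{lem-low} gives
\begin{equation*}
   2u_r(x_n)^2\ge-x_n-\eps L-\frac{\pi^2}{(\eps L)^2}.
\end{equation*}
Take $L=\lceil3/\eps\rceil$. Then $\eps L\in[3,4]$, and $y+\pi^2/y^2<5$ on this
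interval. We have arrived at the following.

\begin{lem}\label{lem-bounds}
For all $r\ge1$ and $n\ge0$, the bound \eqref{e-beta} holds, and
\begin{equation}\label{e-bounds}
   \frac{-x_n-5}2\le u_r(x_n)^2\le e^{-2x_n}.
\end{equation}
\end{lem}

\section{{\bf Convergence to the Hastings--McLeod Solution}}
\label{s-lim}

The passage to the limit is the usual compactness argument for a finite
difference scheme.

\begin{lem}\label{lem-lim}
As $r\to\infty$, $u_r\to u$ uniformly on compact subsets of $\R$.
\end{lem}

\begin{proof}
Subtracting $1$ from both sides of \eqref{e-dPII} and using \eqref{e-scale}, we
find that at each grid point $x=x_n$, $n\ge1$,
\begin{equation}\label{e-diff}
   \frac{u_r(x+\eps)-2u_r(x)+u_r(x-\eps)}{\eps^2}
   =\frac{xu_r(x)+2u_r(x)^3}{1-\eps^2u_r(x)^2}.
\end{equation}
Fix $M>0$. By \eqref{e-bounds}, $u_r$ is bounded on $[-M,M]$ uniformly for
large $r$, and hence so is the right side of \eqref{e-diff}. Consecutive
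slopes of $u_r$ there differ by $O(\eps)$, so any two slopes differ by $O(1)$.
The mean slope $(u_r(M)-u_r(-M))/(2M)$ is also $O(1)$. Thus the functions $u_r$
are uniformly Lipschitz on $[-M,M]$. By the Arzel\`a--Ascoli theorem, every
sequence $r\to\infty$ has a subsequence along which $u_r$ converges locally
uniformly on $\R$ to a continuous function $v\ge0$. It suffices to show that
$v=u$.

Let $\psi$ be smooth with compact support. Multiply \eqref{e-diff} by
$\eps\psi(x)$, sum over the grid, and move the second difference onto $\psi$.
In the limit, $\int v\psi''=\int(xv+2v^3)\psi$. Since $v$ is continuous, it is
a $C^2$ solution of \eqref{e-PII}.

Letting $r\to\infty$ in \eqref{e-beta} and \eqref{e-bounds}, we get
\begin{equation*}
   \frac{-x-5}2\le v(x)^2\le\frac{e^{2\beta^3-2\beta x}}{4e\beta}
   \qquad\text{for all } x\in\R,\ \beta>0 .
\end{equation*}
The choice $\beta=1$ shows that $v(x)\to0$ as $x\to+\infty$. For $x<0$, the
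choice $\beta=1/(2|x|)$ gives
\begin{equation*}
   \frac{|x|-5}2\le v(x)^2\le\frac{|x|}2\,e^{1/(4|x|^3)} .
\end{equation*}
So $v$ satisfies both conditions \eqref{e-HM}, and $v=u$.
\end{proof}

\section{{\bf Asymptotics of $\phi_n(\lambda)$}}
\label{s-phi}

We insert the preceding results into the product \eqref{e-prod}. There are
three things to compute.

\medskip
(i) Let $r\to\infty$ and let $n$ vary so that $x_n\to t\in\R$. By
\eqref{e-bounds}, $\sup_{k>n}a_k^2\le\eps^2e^{-2x_n}\to0$. Therefore
\begin{equation*}
   -\log\phi_n=(1+o(1))\sum_{k>n}(k-n)a_k^2
   =(1+o(1))\;\eps\sum_{k>n}(x_k-x_n)\,u_r(x_k)^2 .
\end{equation*}
This Riemann sum tends to $\int_t^\infty(x-t)u(x)^2dx$, by
Lemma~\ref{lem-lim}, the bound $u_r(x_k)^2\le e^{-2x_k}$ and dominated
convergence.

\medskip
(ii) For $r\ge1$, the upper bound in \eqref{e-bounds} gives
\begin{equation*}
   1-\phi_n\le\sum_{j\ge1}ja_{n+j}^2
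   \le\eps^2e^{-2x_n}\sum_{j\ge1}je^{-2j\eps}
   =\frac{\eps^2e^{-2x_n}}{4\sinh^2\eps}\le\frac14e^{-2x_n}.
\end{equation*}

\medskip
(iii) Let $r\ge1$ and suppose that $T=-x_n-5\ge0$. Put $g(y)=y(T-y)$ on
$[0,T]$ and $g=0$ elsewhere. For $s>0$ the set $\{g>s\}$ is an interval, and an
interval of length $d$ contains at least $d/\eps-1$ multiples of $\eps$.
Integrating over $0<s<\max g$, we get
$\eps\sum_{j\ge1}g(j\eps)\ge\int g-\eps\max g$. The lower bound in
\eqref{e-bounds} now gives
\begin{equation*}
   -\log\phi_n\ge\sum_{j\ge1}ja_{n+j}^2\ge\frac\eps2\sum_{j\ge1}g(j\eps)
   \ge\frac{T^3}{12}-\frac{T^2}8 .
\end{equation*}

We collect these conclusions.

\begin{lem}\label{lem-phi}
Let $\lambda\ge1$, $n\ge0$ and $x_n=(n-2\sqrt\lambda)/\lambda^{1/6}$.
\begin{enumerate}
\item[(i)] If $\lambda\to\infty$ and $x_n\to t\in\R$, then
$\phi_n(\lambda)\to F(t)$.
\item[(ii)] $1-\phi_n(\lambda)\le\frac14e^{-2x_n}$.
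\item[(iii)] If $T=-x_n-5\ge0$, then $\phi_n(\lambda)\le e^{-T^3/12+T^2/8}$.
\end{enumerate}
\end{lem}

\section{{\bf A De-Poissonization Lemma}}
\label{s-dep}

The idea of returning to fixed $N$ by monotonicity is Johansson's \cite{Jo1};
see also \cite[Section 8]{BDJ}. The following form serves for both theorems.
Let $K_\lambda$ be a Poisson random variable with mean $\lambda$.

\begin{lem}\label{lem-dep}
For all $n,N\ge0$ and $\lambda>0$,
\begin{equation*}
   q_{n,N}\le\frac{\phi_n(\lambda)}{\Prob(K_\lambda\le N)},\qquad
   1-q_{n,N}\le\frac{1-\phi_n(\lambda)}{\Prob(K_\lambda\ge N)} .
\end{equation*}
\end{lem}

\begin{proof}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. The length of the
longest increasing subsequence of $U_1,\dots,U_N$ has the law of $l_N$, and it
is nondecreasing in $N$. So $q_{n,N}$ is nonincreasing in $N$. Now restrict the
expectation $\phi_n(\lambda)=\E(q_{n,K_\lambda})$ to the event
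$K_\lambda\le N$, and the expectation
$1-\phi_n(\lambda)=\E(1-q_{n,K_\lambda})$ to the event $K_\lambda\ge N$.
\end{proof}

\section{{\bf Proofs of the Main Theorems}}
\label{s-pf}

In both proofs $n=\lfloor2\sqrt N+tN^{1/6}\rfloor$, so that $F_N(t)=q_{n,N}$.

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Fix $t$, and let $\lambda_\pm=N\pm N^{3/5}$. By Chebyshev's inequality,
$\Prob(K_{\lambda_-}\le N)$ and $\Prob(K_{\lambda_+}\ge N)$ are both
$1-O(N^{-1/5})$. Also $\sqrt{\lambda_\pm}=\sqrt N+O(N^{1/10})$, so
$(n-2\sqrt{\lambda_\pm})/\lambda_\pm^{1/6}\to t$. By Lemma~\ref{lem-phi}(i),
$\phi_n(\lambda_\pm)\to F(t)$. The first inequality of Lemma~\ref{lem-dep},
with $\lambda=\lambda_-$, gives $\limsup F_N(t)\le F(t)$. The second, with
$\lambda=\lambda_+$, gives $\liminf F_N(t)\ge F(t)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
This time take $\lambda=N\ge1$, so that $t-1\le x_n\le t$. The probabilities
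$\Prob(K_N\le N)$ and $\Prob(K_N\ge N)$ are positive, and they tend to $1/2$ by
the central limit theorem. Hence they are bounded below by a positive absolute
constant.

For $t\ge0$, Lemmas~\ref{lem-dep} and \ref{lem-phi}(ii) give \eqref{e-right}.
The bound \eqref{e-left} is trivial if $-5\le t\le0$, and also if $n<0$, since
then $F_N(t)=0$. In the remaining case $T=-x_n-5$ satisfies
$0\le|t|-5\le T\le|t|$, so
\begin{equation*}
   \frac{T^3}{12}-\frac{T^2}8\ge\frac{|t|^3-15t^2}{12}-\frac{t^2}8
   \ge\frac{|t|^3}{12}-2t^2 ,
\end{equation*}
and \eqref{e-left} follows from Lemmas~\ref{lem-dep} and \ref{lem-phi}(iii).

By Theorem~\ref{thm1}, $F$ obeys the same two bounds. It is therefore a
distribution function with finite moments of all orders. Finally,
\begin{equation*}
   \E(\chi_N^m)=\int_0^\infty mt^{m-1}(1-F_N(t))\,dt
   -\int_{-\infty}^0mt^{m-1}F_N(t)\,dt .
\end{equation*}
By Theorem~\ref{thm1}, \eqref{e-left}, \eqref{e-right} and dominated
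convergence, the right side tends to the same expression with $F$ in place of
$F_N$, which is $\E(\chi^m)$.
\end{proof}

\appendix
\section{}

The characterization \eqref{e-HM} was used once, in the last line of the proof
of Lemma~\ref{lem-lim}. Here we show directly that the subsequential limit $v$
satisfies the defining condition \eqref{e-Ai}. In place of \cite{HM} we use
the classical limit of Bessel functions \cite[9.3.23, 9.3.35]{AS},
\begin{equation}\label{e-Bessel}
   \eps^{-1}J_n(2r)\to\Ai(x)\qquad\text{as } r\to\infty,\ x_n\to x\in\R .
\end{equation}
The argument is in the spirit of the standard formulae that relate $P_n(0)$ to
the Szeg\H{o} function of the weight \cite[Section 2.4]{Si}.

We use the notation of Section~\ref{s-alg}. Let $E(z)=e^{-rz}$. Since
$E(1/z)w(z)=e^{rz}$, we have $\ip fE=f(0)$ for entire $f$. In particular
$\|E\|=1$. The reflection $Rf(z)=z^nf(1/z)$ is an isometric involution, and it
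preserves the space $V$ of polynomials of degree at most $n$. For $f\in V$,
\begin{equation*}
   \ip f{RP_n}=\ip{Rf}{P_n}=H_nf(0).
\end{equation*}
So $Q=RP_n/H_n$ is the orthogonal projection of $E$ onto $V$. Put $G=E-Q$.
Then $G$ and $RG$ are orthogonal to $V$, and $\|G\|^2=1-1/H_n$. Hence
\begin{equation*}
   \ip{RE}E=\ip{RQ}Q+\ip{RG}G=\frac{P_n(0)}{H_n}+\ip{RG}G .
\end{equation*}
The left side is the constant term of $z^ne^{r(z-1/z)}$, which is
$(-1)^nJ_n(2r)$. By the Cauchy--Schwarz inequality and \eqref{e-tel},
\begin{equation*}
   \Bigl|J_n(2r)-\frac{a_n}{H_n}\Bigr|\le1-\frac1{H_n}
   \le\sum_{k>n}a_k^2=\eps^2\sum_{k>n}u_r(x_k)^2 .
\end{equation*}
Let $r\to\infty$ along the subsequence, with $x_n\to x$. By \eqref{e-bounds}
the right side is $O(\eps)$, so $H_n\to1$. Divide by $\eps$, and use
\eqref{e-Bessel} and dominated convergence. This gives
\begin{equation*}
   |\Ai(x)-v(x)|\le\int_x^\infty v(y)^2\,dy\le e^{-x}v(x),
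\end{equation*}
where the last step holds because $v$ is nonincreasing and
$0\le v(y)\le e^{-y}$. Thus $v(x)\sim\Ai(x)$ as $x\to+\infty$, and $v=u$.

\end{document}
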